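# Regret Beyond Pairs: A Minimax Representation of Correlation-Sensitive Choice from Menus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regret theory describes choice between two jointly distributed lotteries, and it has been extended to larger menus in incompatible ways. We derive the possible extensions from choice alone. Suppose that labels and duplicates are irrelevant, that randomization is allowed, and that choice is nontrivial and satisfies continuity, completeness, and betweenness. We assume neither independence, nor an underlying binary relation, nor any further consistency between a menu and its submenus. Then either every full-support lottery is evaluated through marginal distributions alone, or the decision maker plays an optimal strategy of a symmetric zero-sum game in every menu. The payoff is a correlation weighted utility whose kernel depends on the other alternatives only through the set of outcomes available in the realized state. Within this class, a decision maker who never needs to randomize follows Sugden's regret model, and therefore satisfies full independence. One who satisfies contraction consistency follows the minimax extension of her binary preference. No correlation-sensitive decision maker does both.

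## 1. Introduction

In regret and salience theories, a payoff is judged against what another alternative would have paid in the same state (Bell, 1982; Loomes and Sugden, 1982; Bordalo et al., 2012). For two alternatives, the foundations are well understood. Lanzani (2022) characterizes the linear model using strong independence. Chen, Chew, and Zhang (2026, hereafter CCZ) weaken independence to betweenness. They show that correlation matters at every full-support lottery or at none, and obtain *correlation weighted utility* (CWU) when it does.

A third alternative raises a problem that these results do not address. The first two bets below form the opening example of CCZ, and the three cards are equally likely.

| | Card 1 | Card 2 | Card 3 |
|---|---|---|---|
| Bet 1 | 0 | 50 | 100 |
| Bet 2 | 50 | 100 | 0 |
| Bet 3 | 100 | 0 | 50 |

The pairs $(1,2)$, $(2,3)$, and $(3,1)$ have the same joint distribution. A strict preference within one pair therefore creates a cycle. What is chosen when all three bets are offered?

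The literature gives several answers. Loomes and Sugden (1982) suggest averaging pairwise regrets with weights on the forgone actions. Sugden (1993) evaluates each outcome against the set of outcomes feasible in its state, which makes the three bets indifferent. Quiggin (1994) retains only the best feasible outcome. Fishburn and LaValle (1988) keep the binary preference and select an unbeaten randomization, here the uniform one. Koch, Imai, and Strzalecki (2026) allow any expected utility over the vector of potential outcomes. These approaches begin with a functional form or with a preference relation. We ask which forms are implied by axioms on choice itself.

Our first result is that the dichotomy of CCZ holds for arbitrary finite menus. CCZ obtain a version for menus only within the linear model of Koch et al.

Our main result characterizes the correlation-sensitive case. Let alternative $a$ pay $Y_a$, with marginal distribution $P_a$, and let $S(Y)=\{Y_1,\dots,Y_n\}$ be the set of outcomes available in the realized state. The axioms hold if and only if the acceptable randomizations are the optimal strategies of the symmetric zero-sum game

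$$M_{ab}=\mathbb E\,\phi\big(Y_a,Y_b,S(Y)\big)+\psi(P_a,P_b).$$

Here $\phi$ and $\psi$ are skew-symmetric, $\psi$ is bilinear, and the same pair serves for menus of every size. Pairwise comparison, the form of context dependence, and minimax play are all conclusions of the theorem.

The earlier proposals then correspond to additional requirements on behavior.

| Additional requirement | Resulting model |
|---|---|
| Strong independence | $\psi=0$, extending Lanzani's model to menus |
| Randomization is never needed | Maximize $\mathbb E\,u(Y_a,S(Y))$, as in Sugden |
| The same, and dominated rivals can be deleted | Maximize $\mathbb E\,u(Y_a,\max S(Y))$, as in Quiggin |
| Any rival can be deleted | CWU with the randomization of Fishburn and LaValle |

The second row has no analogue in binary choice, where CWU accommodates both correlation effects and violations of independence. Once larger menus are admitted, a decision maker who displays both must sometimes insist on randomizing.

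The proof has three parts. We first use duplicates of alternatives to show that context enters same-marginal choice only through $S(Y)$. A connectedness argument then gives a linear test for acceptability at each full-support lottery. Finally, the tests at two lotteries must agree along the line joining them, which yields both the dichotomy and the bilinear term.

Section 2 states the results, and Section 3 proves the two main theorems. Section 4 gives experimental implications, Section 5 discusses related methods and scope, and Section 6 concludes. The appendices treat infinite outcome sets and the specializations.

## 2. Choice from Correlated Menus and Main Results

### 2.1 Menus and Choice Rules

Let $X$ be a finite set of at least two outcomes. Write $\Delta X$ for the lotteries on $X$ and $\Delta$ for those with full support. A *menu* is a distribution $P\in\Delta(X^n)$ with $n\ge2$. We identify it with a random vector $Y=(Y_1,\dots,Y_n)$ and write $P_a$ for the law of $Y_a$. Alternatives $2,\dots,n$ are the *rivals* of alternative 1.

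**Definition 1 (Choice Rule).** A choice rule is a set $\Pi$ of menus such that, for every surjection $\sigma:\{1,\dots,m\}\to\{1,\dots,n\}$ with $\sigma(1)=1$,
$$(Y_1,\dots,Y_n)\in\Pi\iff(Y_{\sigma(1)},\dots,Y_{\sigma(m)})\in\Pi .$$

Membership in $\Pi$ means that alternative 1 is acceptable. The displayed condition says that the order of the rivals is irrelevant, and that listing an alternative twice changes nothing.

For a probability vector $\lambda$ on the alternatives, let $Y_\lambda=Y_J$, where $J\sim\lambda$ is independent of $Y$. This is one more jointly distributed lottery, so $\Pi$ determines whether it is acceptable. The acceptable randomizations and acceptable alternatives are
$$C(P)=\{\lambda:(Y_\lambda,Y_1,\dots,Y_n)\in\Pi\},\qquad c(P)=\{a:\delta_a\in C(P)\}.$$
Thus $1\in c(P)$ if and only if $P\in\Pi$.

A menu is *strict* if $C(P)=\{\delta_1\}$, *indifferent* if $c(P)$ contains every alternative, and *rejected* if $P\notin\Pi$. Write $\widehat\Pi$ and $\widetilde\Pi$ for the strict and indifferent menus. The rule is *nontrivial* if $\widehat\Pi\ne\varnothing$.

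Let $\Gamma_n(p)$ be the set of menus of $n$ alternatives whose marginals all equal $p$.

**Definition 2 (SML Correlation Insensitivity).** The rule is same-marginal-lottery correlation insensitive (SML-CI) at $p$ if $\Gamma_n(p)\subseteq\widetilde\Pi$ for every $n$.

### 2.2 Behavioral Axioms

**Axiom 1 (Continuity).** In each simplex $\Delta(X^n)$, the set $\Pi$ is closed and $\widehat\Pi$ is open.

**Axiom 2 (Completeness).** $C(P)\neq\varnothing$ for every menu $P$.

**Axiom 3 (Betweenness).** Let $P,Q\in\Delta(X^n)$ satisfy either $P_1=Q_1$, or $P_b=Q_b$ for all $b\ge2$. For $\alpha\in(0,1)$:

1. if $P,Q\in\Pi$, then $\alpha P+(1-\alpha)Q\in\Pi$;
2. if $P\in\widehat\Pi$ and $Q\in\Pi$, then $\alpha P+(1-\alpha)Q\in\widehat\Pi$;
3. if $P\notin\Pi$ and $Q\in\widetilde\Pi$, then $\alpha P+(1-\alpha)Q\notin\Pi$.

Completeness permits randomization but does not require it. For a complete binary preference with its usual strict part, Axioms 1 and 3 are equivalent to the continuity and betweenness axioms of CCZ. In that setting, transposition exchanges the two sides of a comparison. In a larger menu the sides are not interchangeable, so both are stated.

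### 2.3 Main Theorems

**Theorem 1 (Dichotomy for Menus).** If a nontrivial choice rule satisfies continuity, completeness, and betweenness, exactly one of the following holds.

(i) The rule is SML-CI at every $p\in\Delta$. Moreover, for each $p\in\Delta$ there is $v_p\in\mathbb R^X$ such that, whenever $P_1=p$,
$$P\in\Pi\iff v_p\cdot p\ge v_p\cdot P_b\quad\text{for all }b.$$

(ii) For every $p\in\Delta$, some menu whose marginals all equal $p$ is strict.

Indifference among the couplings of one full-support lottery thus removes both correlation effects and context effects at every full-support lottery.

To describe the second case, let $\Omega=\{(x,z,S):x,z\in S\subseteq X\}$. A *comparison* is a distribution $\pi\in\Delta(\Omega)$. Its marginals $\pi_1$ and $\pi_2$ are the laws of $x$ and $z$, and its transpose $\pi^{\mathsf T}$ exchanges $x$ and $z$. For a menu $P$, let $P^{ab}$ be the law of $(Y_a,Y_b,S(Y))$.

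A *kernel* is a function $\phi:\Omega\to\mathbb R$ with $\phi(x,z,S)=-\phi(z,x,S)$. It is *degenerate* if $\phi(x,z,S)=u(x)-u(z)$ for some $u\in\mathbb R^X$. Write $\langle\phi,\pi\rangle$ for its integral against $\pi$.

**Definition 3 (Menu CWU).** A kernel $\phi$ and a skew-symmetric bilinear form $\psi$ on $\mathbb R^X$ are a menu CWU representation of $\Pi$ if, with
$$U(\pi)=\langle\phi,\pi\rangle+\psi(\pi_1,\pi_2),\qquad M_{ab}(P)=U(P^{ab}),$$
every menu satisfies
$$P\in\Pi\iff M_{1b}(P)\ge0\quad\text{for all }b.\tag{1}$$
The representation is nondegenerate if $\phi$ is.

Adding $Y_\lambda$ to a menu leaves $S(Y)$ unchanged. Hence (1) is equivalent to
$$C(P)=\Big\{\lambda:\sum_a\lambda_aM_{ab}(P)\ge0\ \text{ for all }b\Big\},\tag{2}$$
the set of optimal strategies of the symmetric zero-sum game $M(P)$.

**Theorem 2 (Minimax Representation).** A choice rule is nontrivial, satisfies continuity, completeness, and betweenness, and fails SML-CI at some $p\in\Delta$ if and only if it has a nondegenerate menu CWU representation. The pair $(\phi,\psi)$ is unique up to a common positive factor and the transfer of a term $u(x)-u(z)$ between $\phi$ and $\psi$.

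On binary menus $S(Y)=\{Y_1,Y_2\}$, and (1) is the CWU representation of CCZ.

### 2.4 Earlier Models as Benchmark Specializations

A rule is *pure* if $c(P)\ne\varnothing$ for every $P$. It satisfies *contraction*, or Sen's property $\alpha$, if deleting rivals from a menu in $\Pi$ gives a menu in $\Pi$.

**Theorem 3 (Randomization or Context Dependence).** Let $\Pi$ have a nondegenerate menu CWU representation $(\phi,\psi)$.

(i) The rule is pure if and only if there is a function $u$ such that, for all $P$,
$$c(P)=\arg\max_a\ \mathbb E\,u(Y_a,S(Y)).\tag{3}$$

(ii) It satisfies contraction if and only if $\phi(x,z,S)$ does not depend on $S$.

(iii) For $X\subset\mathbb R$, it satisfies contraction for deletions that preserve $\max S(Y)$ almost surely if and only if $\phi$ depends on $S$ only through $\max S$.

(iv) It cannot both be pure and satisfy contraction.

The first part applies to ordinary choice correspondences, with no reference to randomization.

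**Corollary 1 (Regret Theory from Betweenness).** Let $\Pi$ be pure and closed, with $c(P)$ a singleton for some $P$. Suppose betweenness holds when $\widehat\Pi$ is read as $\{P:c(P)=\{1\}\}$. If the rule fails SML-CI at some $p\in\Delta$, it has the form (3).

*Strong independence* is Axiom 3 without any restriction on the marginals. Every rule in Theorem 3(i) satisfies it.

**Corollary 2 (The Linear Case).** A choice rule is nontrivial and satisfies continuity, completeness, and strong independence if and only if it has a menu CWU representation with $\phi\ne0$ and $\psi=0$.

Appendix B proves Theorem 3 and the corollaries.

## 3. Proof Architecture and Global Representation

Until the converse part of Theorem 2, the rule is nontrivial and satisfies Axioms 1–3. We use the definition of a strict menu only through two properties.

- **(S1)** A strict menu belongs to $\Pi$, has no acceptable rival, and remains strict when rivals are permuted or duplicated.
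- **(S2)** If $P$ is not strict, then $C(P)$ contains some $\lambda\ne\delta_1$.

These follow from Definition 1 and completeness. Menus of different sizes are brought to a common size, by duplicating rivals, before they are mixed. Let $D_p$ denote a menu whose alternatives coincide and have law $p$. It is indifferent, by completeness and Definition 1.

### 3.1 Duplicates and the Statewise Set of Outcomes

The main step shows that a strict choice among identically distributed alternatives must be visible in the comparisons $P^{1b}$. It cannot rest solely on other features of the joint distribution.

**Lemma 1 (Pairwise Asymmetry).** If $p\in\Delta$ and $\bar P\in\Gamma_{n_0}(p)$ is strict, then $\bar P^{1b}\ne(\bar P^{1b})^{\mathsf T}$ for some $b$.

*Proof.* Write $\Gamma_n=\Gamma_n(p)$ and $k=n_0+2$. For $n\ge n_0$, the polytope $\Gamma_n$ contains a strict menu. Exchanging its first two alternatives gives a rejected one. For $n>n_0$, there is a strict menu in $\Gamma_n$ in which any two prescribed rivals coincide.

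Two further facts hold for $n\ge n_0$.

- (A) The strict menus in $\Gamma_n$ form a convex set with closure $\Pi\cap\Gamma_n$. This follows from the second clause of betweenness and closedness.
- (B) An affine function on $\Gamma_n$ that is nonnegative on strict menus and negative somewhere is positive on all strict menus. Otherwise, moving slightly from a strict zero toward a negative point would contradict openness.

*Step 1: a separating function.* Let $\theta$ exchange the first two coordinates. The convex set $\{P-\theta P:P\in\widehat\Pi\cap\Gamma_{k+2}\}$ excludes zero, by (S1). Some linear functional is therefore nonnegative and not identically zero on it. This gives $w:X\times X\times X^k\to\mathbb R$ with
$$w(x,z,t)=-w(z,x,t),$$
whose expectation is nonnegative on strict menus in $\Gamma_{k+2}$ and positive on one of them. Applying $\theta$ to that menu gives a negative expectation. By (B) and (A),
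$$\mathbb E\,w>0\ \text{ on }\widehat\Pi\cap\Gamma_{k+2},\qquad \mathbb E\,w\ge0\ \text{ on }\Pi\cap\Gamma_{k+2}.\tag{4}$$
After averaging over permutations, we may assume that $w$ is symmetric in the entries of $t$.

*Step 2: the function determines choice on $\Gamma_k$.* Let $\xi$ range over the surjections $\{1,\dots,k\}\to\{2,\dots,k\}$, and write $Y\circ\xi=(Y_{\xi(1)},\dots,Y_{\xi(k)})$. For $P\in\Gamma_k$ and $a\ge2$, put
$$L_a^\xi(P)=\mathbb E\,w(Y_1,Y_a,Y\circ\xi).$$
For each fixed $\xi$, we claim that
$$P\in\widehat\Pi\iff \min_{a\ge2}L^\xi_a(P)>0,\qquad P\in\Pi\iff \min_{a\ge2}L^\xi_a(P)\ge0.\tag{5}$$
If $P$ is strict, so is $(Y_1,Y_a,Y\circ\xi)$, and (4) gives $L_a^\xi(P)>0$. Conversely, $\lambda\in C(P)$ implies $(Y_\lambda,Y_1,Y\circ\xi)\in\Pi\cap\Gamma_{k+2}$. Hence
$$0\le\mathbb E\,w(Y_\lambda,Y_1,Y\circ\xi)=-\sum_{a\ge2}\lambda_aL_a^\xi(P).$$
If every $L_a^\xi(P)$ is positive, then $\lambda=\delta_1$, so $P$ is strict by (S2). The second equivalence in (5) follows by taking closures.

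*Step 3: isolating one rival.* For $Q\in\Gamma_{k-1}$, let $Q^+\in\Gamma_k$ insert a copy of alternative 1 in position 2. Then $L_2^\xi(Q^+)=0$, and $Q^+\in\Pi$ if and only if $Q\in\Pi$. In particular, every $L_a^\xi(Q^+)$ is nonnegative when $Q$ is strict.

Some $Q$ is rejected. By (5) and (B), each $\xi$ therefore has an index $b\ge3$ such that
$$L_b^\xi(Q^+)>0\quad\text{for every strict }Q\in\Gamma_{k-1}.\tag{6}$$
Given $a\ge3$, choose a strict $Q$ for which positions $a$ and $b$ of $Q^+$ coincide. Then $L_a^\xi(Q^+)>0$ as well. Averaging these menus $Q^+$ over all pairs $(\xi,a)$ gives $P^*\in\Gamma_k$ with
$$L_2^\xi(P^*)=0,\qquad L_a^\xi(P^*)>0\quad\text{for all $\xi$ and all }a\ge3.$$

For any $P\in\Gamma_k$ and small $\varepsilon>0$, the menu $(1-\varepsilon)P^*+\varepsilon P$ is strict exactly when $L_2^\xi(P)>0$, and rejected exactly when $L_2^\xi(P)<0$. The sign of $L_2^\xi(P)$ is thus independent of $\xi$. Both signs occur, by (5) applied to a strict menu and to a rejected menu with its rivals suitably permuted. Affine functions on a polytope that have the same signs, and take both signs, are positively proportional. Hence all the functions $L_2^\xi$ are positive multiples of one another.

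*Step 4: multiplicities are irrelevant.* Let $\xi$ and $\xi'$ differ only at one index, where their values are $a$ and $b$. At a strict menu with $Y_a=Y_b$, the functions $L_2^\xi$ and $L_2^{\xi'}$ are equal and positive. They therefore coincide. Thus
$$F(y)=w(y_1,y_2,y\circ\xi)-w(y_1,y_2,y\circ\xi')$$
has expectation zero throughout $\Gamma_k$.

Because $p^{\otimes k}$ has full support, $F$ annihilates every signed measure with zero marginals. It follows that $F(y)=\sum_iu_i(y_i)$ for some functions $u_i$. Since $F$ vanishes when $y_1=y_2$, it has the form $u(y_1)-u(y_2)$. Since it also vanishes when $y_2=\dots=y_k$, it is identically zero.

Now suppose that $t,t'\in X^k$ differ in one entry and have the same set of values $S$. Their other $k-1$ entries must cover $S$. Given $x,z\in S$, arrange those entries as $y_2,\dots,y_k$ with $y_2=z$, and set $y_1=x$. Then $t=y\circ\xi$ and $t'=y\circ\xi'$ for a pair $\xi,\xi'$ as above. Hence $w(x,z,t)=w(x,z,t')$.

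Such changes, together with permutations, connect all vectors with value set $S$. There is therefore a kernel $\phi$ with
$$w(x,z,t)=\phi(x,z,S(t))\quad\text{whenever }x,z\in S(t).$$
Finally, apply (6) to the menu $Q$ obtained from $\bar P$ by duplicating one rival. Under $Q^+$, the list $Y\circ\xi$ includes every alternative, since it includes the copy of $Y_1$. Thus $\langle\phi,\bar P^{1j}\rangle>0$ for some rival $j$, and $\bar P^{1j}$ is not symmetric. ∎

### 3.2 Revealed Comparisons and Local Linear Structure

A menu $P$ *realizes* a comparison $\pi$ if $P^{1b}=\pi$ for every $b\ge2$. Let $R$ be the set of comparisons realized by some menu in $\Pi$, and $\overline R$ its closure. Let $\widehat R$ be the set realized by some strict menu, and let $O$ consist of the full-support members of $\widehat R$.

For $v\in\mathbb R^X$, put $d_v=\sum_xv(x)\delta_{(x,x,\{x\})}$. Since $D_p$ realizes $d_p$, we have $d_p\in R$ for every lottery $p$.

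**Lemma 2 (Realization and Mixing).**

(a) Suppose $\pi(x,z,S)>0$ for all $(x,z,S)\in\Omega$ with $\pi_1(x)>0$. For all large $n$, a menu $G_n(\pi)\in\Delta(X^n)$ with exchangeable rivals realizes $\pi$. If $\pi$ has full support, $G_n$ is defined and continuous near $\pi$.

(b) If $P\in\Pi$ and $\nu$ is a strictly positive probability vector on the rivals, then $\sum_b\nu_bP^{1b}\in R$. This comparison belongs to $\widehat R$ if $P$ is strict. In particular, each $P^{1b}$ belongs to $\overline R$.

(c) If $\pi,\rho\in R$ share their first marginal or their second marginal, then $\alpha\pi+(1-\alpha)\rho\in R$ for $\alpha\in(0,1)$. The mixture belongs to $\widehat R$ if $\pi$ does.

(d) $O$ is open and nonempty.

*Proof.* (a) Draw $(x,S)$ according to $\pi$ and set $Y_1=x$. Give each element of $S$ to one rival. Give the remaining rivals independent draws from $S$ with probabilities
$$\frac{(n-1)\pi(z\mid x,S)-1}{n-1-|S|},$$
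which are positive for large $n$. Then shuffle the rivals uniformly. Each has conditional law $\pi(\cdot\mid x,S)$. This construction uses no axiom.

(b) Apply the same construction to labels. It gives a random list of rivals, independent of $Y$, that contains every rival and in which each entry has law $\nu$. The resulting menu realizes $\sum_b\nu_bP^{1b}$. It is a mixture of copies of $P$ with permuted and duplicated rivals, all with first marginal $P_1$. Betweenness gives the claim.

(c) Mix two realizing menus and apply betweenness.

(d) By nontriviality and (b), $\widehat R\ne\varnothing$. Let a strict menu $P$ realize $\pi$, and let $\pi'$ have full support. Duplicate rivals so that $P\in\Delta(X^n)$ and $G_n$ is defined on a neighborhood $V$ of $\pi'$ consisting of full-support comparisons. For small $\varepsilon>0$, the menu $(1-\varepsilon)P+\varepsilon Q$ is strict for every $Q\in\Delta(X^n)$. Thus $(1-\varepsilon)\pi+\varepsilon V\subseteq O$. This proves nonemptiness, and taking $\pi'=\pi\in O$ proves openness. ∎

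Write $[\pi]=\pi-\pi^{\mathsf T}$ for the *skew part* of $\pi$. The next lemma lets a strict comparison slide along the line through its marginals.

**Lemma 3 (Invariance along Lines).** Let $\pi\in O$. Every menu with exchangeable rivals that realizes $\pi$ is strict. Moreover, $O$ contains every full-support $\tau$ such that $[\tau]$ is a positive multiple of $[\pi]$ and $\tau_1\in\pi_1+\mathbb R(\pi_1-\pi_2)$.

*Proof.* Let $\mathcal L$ be the set of all such $\tau$. It is convex. The marginals of its members all lie on one line, or all equal $\pi_1$ if $\pi_1=\pi_2$. For any comparison $\rho$, put
$$I(\rho)=\{\alpha\rho_1+(1-\alpha)\rho_2:0<\alpha<1\}.$$

Suppose that $\tau\in\mathcal L$ is realized by a nonstrict menu $P$ with exchangeable rivals. We show that a neighborhood of $\tau$ in $\mathcal L$ is disjoint from $O$.

By (S2), choose $\lambda\in C(P)$ with $\lambda_1<1$. Choose a strictly positive probability vector $\nu$ on all the alternatives of $P$ with $\nu_1>\lambda_1$. Lemma 2(b), applied to $(Y_\lambda,Y_1,\dots,Y_n)$, gives
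$$\rho=\sum_{a,b}\lambda_a\nu_bP^{ab}\in R.$$
Exchangeability makes $P^{ab}$ symmetric for $a,b\ge2$. Consequently,
$$[\rho]=-(\nu_1-\lambda_1)[\tau],\qquad \rho_1=\lambda_1\tau_1+(1-\lambda_1)\tau_2,\qquad \rho_2=\nu_1\tau_1+(1-\nu_1)\tau_2.$$

Fix $m\in I(\rho)\subseteq I(\tau)\subseteq\Delta$. Every $\tau'\in\mathcal L$ close to $\tau$ also has $m\in I(\tau')$. Suppose that such a $\tau'$ belongs to $O$. By Lemma 2(c), mixing $\tau'$ with $d_{\tau'_2}$ gives a member of $\widehat R$ with first marginal $m$. Mixing $\rho$ with $d_{\rho_2}$ gives a member of $R$ with first marginal $m$. Their skew parts are negative multiples of each other. A further mixture is therefore a symmetric member of $\widehat R$ with both marginals equal to $m$. This contradicts Lemma 1.

Taking $\tau=\pi$ proves the first assertion. By Lemma 2(a), every $\tau\in\mathcal L\setminus O$ has a nonstrict realization with exchangeable rivals. Thus $\mathcal L\setminus O$ is open in $\mathcal L$. So is $\mathcal L\cap O$, which contains $\pi$. Connectedness gives $\mathcal L\subseteq O$. ∎

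The first assertion, the continuity of $G_n$, and the closedness of $\Pi$ imply that
$$\text{every full-support limit of members of $O$ belongs to $R$.}\tag{7}$$

Let $\mathcal Z$ be the space of signed measures $Z$ on $\Omega$ with $Z^{\mathsf T}=-Z$. Kernels are exactly the linear functionals on $\mathcal Z$. The first-marginal map $Z\mapsto Z_1$ takes $\mathcal Z$ onto the vectors with zero sum. A kernel is degenerate exactly when it vanishes on $\mathcal Z_0=\{Z\in\mathcal Z:Z_1=0\}$.

For $p\in\Delta$, define a comparison $e_p$ by drawing $x$ and $z$ independently from $p$, and then drawing $S$ uniformly from the sets containing both. For small $Z\in\mathcal Z$,
$$\pi(p,Z)=e_p+Z-d_{Z_1}$$
is a full-support comparison with first marginal $p$ and skew part $2Z$. Define
$$K_p=\{t[\pi]:t>0,\ \pi\in O,\ \pi_1=p\}.$$
This construction and Lemma 3 show that, for every full-support $\pi$,
$$\pi\in O\iff[\pi]\in K_r\qquad\text{for each }r\in\Delta\cap\big(\pi_1+\mathbb R(\pi_1-\pi_2)\big).\tag{8}$$
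The cone $K_p$ is convex by Lemma 2(c), open by (8) and Lemma 2(d), and excludes zero by Lemma 1. If it is nonempty, choose a kernel $h_p$ that is positive on it. Otherwise, set $h_p=0$.

**Proposition 1 (Local Representation).** Let $p\in\Delta$. Then $K_p=\{Z:\langle h_p,Z\rangle>0\}$. If $h_p\ne0$, every menu with $P_1=p$ satisfies
$$P\in\Pi\iff\langle h_p,P^{1b}\rangle\ge0\quad\text{for all }b.$$

*Proof.* We may assume $h_p\ne0$. We first show that, for $i\in\{1,2\}$,
$$\rho\in\overline R\ \text{ and }\ \rho_i=p\quad\Longrightarrow\quad\langle h_p,\rho\rangle\ge0.\tag{9}$$
There is $\tau\in O$ with $\tau_i=p$. Indeed, by (8), we may take $\pi(p,Z)$ or $\pi(p,-Z)^{\mathsf T}$ for a small $Z\in K_p$.

Let $\rho^j\in R$ converge to $\rho$, and set $\tau^j=\tau+d_{\rho^j_i}-d_p$. For large $j$, this belongs to $O$ and shares its $i$th marginal with $\rho^j$. Hence $\alpha\tau^j+(1-\alpha)\rho^j\in O$ for $\alpha\in(0,1)$. By (7), $\alpha\tau+(1-\alpha)\rho\in R$ for every such $\alpha$. Mixing once more with $\tau$ shows that all these comparisons belong to $O$. By (8), $h_p$ is positive on them. Letting $\alpha\downarrow0$ proves (9).

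Now let $P_1=p$. If $P\in\Pi$, Lemma 2(b) and (9) give $\langle h_p,P^{1b}\rangle\ge0$ for every $b$.

Conversely, for any $\lambda\in C(P)$, Lemma 2(b) puts $\sum_a\lambda_aP^{a1}$ in $\overline R$. Its second marginal is $p$, so (9) gives
$$\sum_{a\ge2}\lambda_a\langle h_p,P^{1a}\rangle\le0.$$
Thus $P$ is strict whenever $\langle h_p,P^{1a}\rangle>0$ for all $a\ge2$. Applied to $G_n(\pi(p,\varepsilon Z))$, this proves the formula for $K_p$.

If the inequalities hold only weakly, mix $P$ with a realization of some $\tau\in O$ with $\tau_1=p$. Every proper mixture is strict, so $P\in\Pi$ by continuity. ∎

### 3.3 The Local-to-Global Argument

**Lemma 4 (Agreement of Local Kernels).** For distinct $p,q\in\Delta$, the functional $h_q$ is a positive multiple of $h_p$ on $V_{pq}=\{Z\in\mathcal Z:Z_1\in\mathbb R(p-q)\}$.

*Proof.* Let $Z\in V_{pq}$ with $Z_1\ne0$. Apply (8) to $\pi(p,\pm\varepsilon Z)$, with $r=p$ and with $r=q$. By Proposition 1, $\langle h_p,Z\rangle$ and $\langle h_q,Z\rangle$ have the same sign. Such $Z$ are dense in $V_{pq}$. Two linear functionals that are not positive multiples of each other differ in sign on a nonempty open set. ∎

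*Proof of Theorem 1.* The two cases are clearly exclusive. Since $\mathcal Z_0\subseteq V_{pq}$, Lemma 4 shows that either every $h_p$ is degenerate or none is. If none is, each $K_p$ contains some $Z\in\mathcal Z_0$. A strict realization of $\pi(p,\varepsilon Z)$ has all marginals equal to $p$, which gives (ii).

Otherwise, write $h_p(x,z,S)=v_p(x)-v_p(z)$. Proposition 1 gives (i) at every $p$ with $h_p\ne0$. It remains to show that, if $h_p=0$, every menu with first marginal $p$ belongs to $\Pi$. Fix such a $p$.

By Lemma 4, $v_r\cdot(r-q)$ and $v_q\cdot(r-q)$ have the same sign for all $r,q\in\Delta$. Since $O\neq\varnothing$, some $v_{p^0}$ is nonconstant. Every $r$ with $h_r=0$ therefore lies in the hyperplane $H=\{r:v_{p^0}\cdot(r-p^0)=0\}$.

Take $q\in\Delta\setminus H$. A proper mixture of a menu in $\Gamma_n(p)$ with $D_q$ has a common marginal outside $H$, and so belongs to $\Pi$. By continuity, $\Gamma_n(p)\subseteq\Pi$. Permuting alternatives gives $\Gamma_n(p)\subseteq\widetilde\Pi$.

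Next, $v_q$ is nonconstant and $v_q\cdot(p-q)=0$. There are thus lotteries $r\to p$ with $v_q\cdot(r-q)>0$, and hence $v_r\cdot(r-q)>0$. By Proposition 1, $\Pi$ contains each product menu in which one rival has law $q$ and all other alternatives have law $r$. By continuity, this remains true for $r=p$, and then for every $q\in\Delta X$.

Given $P\in\Delta(X^n)$ with $P_1=p$, take for each rival $b$ the product menu that gives $b$ the law $P_b$ and all other alternatives the law $p$. The average $Q$ of these $n-1$ menus belongs to $\Pi$. For small $\varepsilon>0$, the equation
$$(n-1)\varepsilon Q+\big(1-(n-1)\varepsilon\big)p^{\otimes n}=\varepsilon P+(1-\varepsilon)Q'$$
defines a nonnegative $Q'$ whose marginals all equal $p$. The left side belongs to $\Pi$, and $Q'$ is indifferent. The third clause of betweenness gives $P\in\Pi$. ∎

### 3.4 The Correlation-Sensitive Representation

*Proof of Theorem 2.* Suppose the rule fails SML-CI at some $p\in\Delta$. By the preceding proof, every $h_p$ is nondegenerate.

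*Full-support first marginals.* Fix $p^0\in\Delta$ and put $\phi=h_{p^0}$. By Lemma 4, each $h_p$ can be positively rescaled to agree with $\phi$ on $\mathcal Z_0$. Then there are vectors $v_p$ with
$$h_p(x,z,S)=\phi(x,z,S)+v_p(x)-v_p(z).$$
Since $\phi$ does not vanish on $\mathcal Z_0$, the factor in Lemma 4 is now one. Hence
$$v_p\cdot(p-q)=v_q\cdot(p-q)\qquad\text{for all }p,q\in\Delta.$$
Call this number $\psi(p,q)$. It is skew-symmetric. The left side is affine in $q$ and the right side is affine in $p$, so $\psi$ extends to a skew-symmetric bilinear form. The identity $\psi(p,q)=v_p\cdot(p-q)$ extends to every $q\in\Delta X$.

It follows that $\langle h_p,\pi\rangle=U(\pi)$ whenever $\pi_1=p\in\Delta$. Proposition 1 proves (1) for $P_1\in\Delta$. Also, $U>0$ on $O$.

*Acceptance at the boundary.* Let $P_1=p$ be arbitrary, and suppose $M_{1b}(P)\ge0$ for all $b$. Choose a menu $Q$ realizing some $\tau\in O$ with $\tau_1=\tau_2=r$, and put $\eta=U(\tau)>0$. For $\varepsilon,t\in(0,1)$, let
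$$P'=(1-t)\big(\varepsilon P+(1-\varepsilon)D_p\big)+tQ.$$
Its first marginal has full support. For $b\ge2$, bilinearity gives
$$M_{1b}(P')=(1-t)\varepsilon M_{1b}(P)+t\big(\eta+(1-t)\varepsilon\,\psi(r-p,P_b-p)\big).$$
For a sufficiently small fixed $\varepsilon$, this is positive for all $t$ and all $b\ge2$, so $P'\in\Pi$. Letting $t\downarrow0$ gives $\varepsilon P+(1-\varepsilon)D_p\in\Pi$. The third clause of betweenness gives $P\in\Pi$.

*Rejection at the boundary.* By Lemma 2(b) and continuity of $U$, it suffices to show that $U\ge0$ on $R$. Note that $U$ is affine when either marginal is held fixed.

Suppose that $\rho\in R$ has marginals $(p,q)$ and $U(\rho)<0$. Put
$$\rho'=\tfrac12\rho+\tfrac12d_q,\qquad \tau=\tfrac12\rho^{\mathsf T}+\tfrac12d_p.$$
Both have first marginal $m=(p+q)/2$. Moreover, $\rho'\in R$ and $U(\rho')<0<U(\tau)$.

Perturb $\tau$, keeping its first marginal and its sign, so that it charges every $(x,z,S)$ with $m(x)>0$. Its second marginal then has full support. Lemma 2(a) and the acceptance argument give $\tau\in R$.

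Mixing a little of $\tau$ into $\rho'$ gives $\rho''\in R$ with $U(\rho'')<0$ and $\rho''_2\in\Delta$. There is a member of $O$ with both marginals equal to $\rho''_2$. Mixing a little of it into $\rho''$ gives a member of $O$ with $U<0$, a contradiction. This proves (1) for all menus.

*The converse.* Let (1) hold with $\phi$ nondegenerate. Then $\Pi$ is closed, and (2) and the minimax theorem give completeness.

We claim that $P$ is strict if and only if $M_{1b}(P)>0$ for all $b\ge2$. If these inequalities hold, the constraint for $b=1$ in (2) forces $\lambda=\delta_1$. Suppose instead that $P\in\Pi$ and that $B=\{b\ge2:M_{1b}(P)=0\}$ is nonempty. Let $\mu$ be optimal in the subgame on $B$. Then $(1-\varepsilon)\delta_1+\varepsilon\mu$ satisfies (2) for small $\varepsilon>0$, so $P$ is not strict.

The claim shows that $\widehat\Pi$ is open. Each $M_{1b}$ is affine along the segments in Axiom 3, and $M=0$ at an indifferent menu. Betweenness follows.

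Finally, choose $Z\in\mathcal Z_0$ with $\langle\phi,Z\rangle>0$. For any $p\in\Delta$, the menu $G_n(\pi(p,\varepsilon Z))$ is strict and belongs to $\Gamma_n(p)$. The rule is therefore nontrivial and fails SML-CI.

*Uniqueness.* On comparisons with first marginal $p$, a representation is given by the kernel
$$h_p(x,z,S)=\phi(x,z,S)+\psi(p,\delta_z)-\psi(p,\delta_x).\tag{10}$$
For $p\in\Delta$, this kernel is positive exactly on $K_p$. A second representation $(\phi',\psi')$ thus has $h'_p=\kappa(p)h_p$ with $\kappa(p)>0$. Restricting to $\mathcal Z_0$ shows that $\kappa$ is constant and that $\phi'-\kappa\phi$ is degenerate. By continuity $U'=\kappa U$ everywhere, so $\psi'-\kappa\psi$ offsets this degenerate term. ∎

## 4. Experimental Implications

**Allais behavior predicts randomization.** Under (3), states in which two alternatives pay the same outcome do not affect the binary choice between them. Consider a subject who satisfies the axioms and makes a strict same-marginal choice. Suppose she also reverses a binary choice when a common consequence, paid by both alternatives on the same event, is changed. By Theorems 2 and 3, there is a menu in which she rejects every listed alternative and accepts a randomization over them. By (2), that menu has at least three alternatives. CCZ review the evidence on each of the two binary patterns.

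**Binary tests can miss correlation sensitivity.** With at least three monetary outcomes, let $\psi=0$ and
$$\phi(x,z,S)=\operatorname{sign}(x-z)\,(\max S-\min S).$$
In binary menus this kernel equals $x-z$, so the subject maximizes expected value. The kernel is nevertheless nondegenerate. At every full-support lottery, she makes a strict choice from some larger same-marginal menu. Definition 2 therefore cannot be restricted to $n=2$. By Theorem 3(ii), this phenomenon requires a failure of contraction.

## 5. Discussion

### 5.1 Related Characterizations and Methods

Sugden (1993) obtains his model from Savage-type axioms on preferences that are conditional on the feasible set. Koch et al. (2026) impose the von Neumann–Morgenstern axioms on rankings of policy–state pairs. Corollary 1 takes probabilities as given, but it uses only choices within menus and derives independence. Stoye (2011) also works with choice correspondences, for the different problem of minimax regret under ambiguity.

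If states are read as voters, betweenness resembles the consistency conditions of social choice. The separation of convex choice regions in Lemma 1 goes back to Young (1975) and Myerson (1995). The device of cloning alternatives and averaging relabeled problems is used by Brandl, Brandt, and Seedig (2016) and Brandl and Brandt (2019, 2026) to characterize maximal lotteries and optimal play. There, rankings or numerical payoffs are part of the data, and consistency is required for all mixtures. Here the game itself has to be constructed, and mixtures are restricted by their marginals.

Section 3.4 follows the plan of CCZ in normalizing local kernels modulo separable terms, extracting a bilinear remainder, and then treating the boundary. The separability observation in Step 4 of Lemma 1 is the multi-marginal form of their transport lemma. Their theorems cannot be applied directly, because no binary relation is given and binary choice need not determine choice from larger menus.

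### 5.2 Scope

Invariance to duplicates is a substantive assumption. It generally fails for models that compare an alternative with an equally weighted average of its rivals, including such versions of salience theory. Our results do not classify those models. In the insensitive case, Theorem 1 describes the acceptability of full-support lotteries only, and does not assert that the vectors $v_p$ come from one bilinear form.

## 6. Conclusion

For a correlation-sensitive decision maker who ignores duplicates, continuity, completeness, and betweenness determine the form of choice from every finite menu. She compares alternatives in pairs, takes account of the others only through the outcomes they make available in each state, and selects an unbeaten randomization. Sugden's model is the case without a need to randomize. The Fishburn–LaValle rule is the case without context effects. Correlation sensitivity makes at least one of the two features unavoidable.

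## Appendix A. Extension to a General Outcome Set

Let $X$ be any set, and let menus have finite support.

**Theorem 2\*.** A choice rule satisfies Axioms 1–3 on every finite subset of $X$ and has a strict menu with identical marginals if and only if it has a nondegenerate menu CWU representation, with $\psi$ bilinear on finitely supported measures.

*Proof.* Let $\bar P$ be such a strict menu, with outcomes in a finite set $X_0$, and fix $x_0\in X_0$. For finite $F\supseteq X_0$, mix $\bar P$ slightly with $D_r$, where $r$ has support $F$. By openness, the rule fails SML-CI at a lottery with support $F$. Theorem 2 gives a representation $(\phi_F,\psi_F)$ on $F$.

It is unique once we require $\psi_F(\cdot,\delta_{x_0})=0$ and $M_{12}(\bar P)=1$. These normalized representations are therefore compatible under restriction, and they define one pair $(\phi,\psi)$ on $X$.

Conversely, fix $x_0\in X$. If $\phi$ were degenerate on every finite set, it would be degenerate on $X$, with $u(x)=\phi(x,x_0,\{x,x_0\})$. It is thus nondegenerate on some finite set and on all its finite supersets. Theorem 2 applies to each of these, and the axioms pass to subsets. ∎

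## Appendix B. Proofs for the Specializations

*Proof of Theorem 3.* Fix $p\in\Delta$. Choose a full-support comparison $\tau$ with both marginals $p$ and $\eta=U(\tau)>0$.

(i) A rule of the form (3) is pure. Conversely, suppose the rule is pure. Take a large $n\ge|X|+3$. For $i=1,2,3$, let $Q(i)$ be $G_n(\tau)$ with alternatives 1 and $i$ exchanged. Then
$$M_{ab}(Q(i))=\eta\,(\mathbf 1_{a=i}-\mathbf 1_{b=i}).$$

Given $x_1,x_2,x_3\in S\subseteq X$, choose $y\in X^n$ that begins with these outcomes and has value set $S$. For a probability vector $(\gamma_1,\gamma_2,\gamma_3)$, put
$$P=\varepsilon\delta_y+(1-\varepsilon)\sum_{i=1}^3\gamma_iQ(i),$$
and set $\gamma_b=0$ for $b>3$. The marginals of $P$ do not depend on $\gamma$. Hence
$$M_{ab}(P)=(1-\varepsilon)\eta(\gamma_a-\gamma_b)+m_{ab},$$
where $m_{ab}=O(\varepsilon)$ does not depend on $\gamma$. With indices taken cyclically in $\{1,2,3\}$,
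$$\kappa:=M_{12}+M_{23}+M_{31}=\varepsilon\sum_{i=1}^3\phi(x_i,x_{i+1},S)+\varepsilon^2\sum_{i=1}^3\psi(\delta_{x_i},\delta_{x_{i+1}}).$$

For small $\varepsilon$, we can choose $\gamma$ within $O(\varepsilon)$ of the uniform vector so that $M_{12}=M_{23}=M_{31}=\kappa/3$. Alternative 1 then beats every $b>3$. If $\kappa\ne0$, the first three alternatives form a strict cycle, so $c(P)$ is empty. Purity therefore gives $\kappa=0$ for all small $\varepsilon$, and both cyclic sums vanish.

Fixing $x_3$ yields $\phi(x,z,S)=u_S(x)-u_S(z)$ for each $S$. Taking $S=X$ also yields $\psi(\delta_x,\delta_z)=v(x)-v(z)$. Thus (3) holds with $u(x,S)=u_S(x)+v(x)$.

(ii) and (iii). Put $\bar S=X$ for (ii), and $\bar S=\{x\in X:x\le\max S\}$ for (iii). If $\phi$ depends on $S$ only through $\bar S$, the permitted deletions leave the remaining entries of $M$ unchanged. This proves sufficiency.

For necessity, start from $G_n(\tau)$ with $n>|X|$, and call its block of rivals $B$. Insert a copy of alternative 1 in position 2, and append a copy $B'$ of $B$. Call the result $P^*$.

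Given any comparison $\pi$ with $\pi_1=p$, define a menu $Q$ of the same size as follows. Draw $(x,z,S)\sim\pi$, set $(Y_1,Y_2)=(x,z)$, let $B$ list the elements of $S$, and let $B'$ list those of $\bar S$, with repetitions as needed. For small $\varepsilon>0$, the menu $P=\varepsilon Q+(1-\varepsilon)P^*$ has $M_{1b}(P)>0$ for all $b\ge3$.

Let $h_p$ be as in (10), and put $\bar h_p(x,z,S)=h_p(x,z,\bar S)$. Then $M_{12}(P)=\varepsilon\langle\bar h_p,\pi\rangle$. Deleting $B'$ is permitted, and it changes this entry to $\varepsilon\langle h_p,\pi\rangle$. Taking $\pi=\pi(p,Z)$ and rescaling $Z$, contraction gives
$$\langle\bar h_p,Z\rangle\ge0\ \Longrightarrow\ \langle h_p,Z\rangle\ge0\qquad\text{for all }Z\in\mathcal Z.$$
Thus $h_p$ is a multiple of $\bar h_p$. By (10), $\phi$ depends on $S$ only through $\bar S$.

(iv) Under both conditions, the proof of (i) and part (ii) give $\phi(x,z,S)=\phi(x,z,X)=u_X(x)-u_X(z)$. This contradicts nondegeneracy. ∎

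*Proof of Corollary 1.* Purity implies completeness. It also makes the complement of $\{P:c(P)=\{1\}\}$ equal to the union of the closed sets $\{P:a\in c(P)\}$ for $a\ge2$. The newly defined strict set is therefore open, and it satisfies (S1) and (S2). The construction in Section 3 applies unchanged and gives a nondegenerate representation. Theorem 3(i) completes the proof. ∎

*Proof of Corollary 2.* Assume the axioms, and let $p,q\in\Delta$. Write $q=\alpha p+(1-\alpha)r$ with $r\in\Delta$ and $\alpha\in(0,1)$. If $\pi\in O$ and $\pi_1=p$, strong independence gives $\alpha\pi+(1-\alpha)d_r\in O$. Hence $K_p\subseteq K_q$. All these cones thus coincide, and they are nonempty by Lemma 2(d).

Proposition 1 gives one kernel $\phi\ne0$ that represents the rule, with $\psi=0$, whenever $P_1\in\Delta$. For an arbitrary menu $P$ and $r\in\Delta$, strong independence gives $P\in\Pi$ if and only if $\frac12P+\frac12D_r\in\Pi$. This extends the representation to all menus.

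Conversely, continuity, completeness, and the description of strict menus follow as in the proof of Theorem 2. Strong independence holds because $M$ is linear in $P$. Since $\phi\ne0$, some full-support comparison has positive value, and any realization of it is strict. ∎
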